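\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Polynomials of small discriminant]{Polynomials of small discriminant over rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how small the discriminant of a monic separable polynomial of degree $n$ over the integers of a fixed number field can be. Using the torsion points of the elliptic curve $y^2=x^3-x$, we construct polynomials of every degree $n$ with root discriminant $O(n^{1/4})$ over the Gaussian integers, and more generally over any ring of integers in which $-1$ is a square modulo $4$. This improves on the exponent $1/2$ given by the cyclotomic and elliptic constructions in the literature. We do not decide whether the root discriminant can remain bounded.
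\end{abstract}
\maketitle

\section{Introduction}

Golod and Shafarevich \cite{GS} showed that there are number fields of arbitrarily large degree and bounded root discriminant. Nothing comparable is known for orders generated by a single element, that is, for discriminants of polynomials. The study of this case goes back to Scholz \cite{Sch} (see also \cite{Odl, Sim}), and we formulate it over an arbitrary ground field.

\begin{problem}
\label{prob}
Let $k$ be a number field. For a monic separable polynomial $f\in\Ok[X]$ of degree $n\geq 1$, let
\begin{equation*}
\rd(f)=|N_{k/\Q}(\disc f)|^{\frac{1}{n[k:\Q]}},
\end{equation*}
and let $r_k(n)$ be the least value of $\rd(f)$ among all such $f$ of degree $n$. How fast does $r_k(n)$ grow?
\end{problem}

The number $\rd(f)$ is called the {\it root discriminant} of $f$. It is unchanged when $k$ is enlarged, so $r_k(n)\leq r_\Q(n)$. The problem is usually posed for $k=\Q$, and often with the further condition that $f$ be irreducible.

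The polynomial $X^n-1$ gives $r_k(n)\leq n$. Scholz's examples are cyclotomic polynomials whose index has many small prime factors, and their root discriminants have order $n\log\log n/\log n$. Simon \cite{Sim} gained a power of $n$ by taking products of cyclotomic polynomials. The factors of $\prod_{m\leq M}\Phi_m$ have root discriminant at most $M$, their resultants are mostly trivial \cite{Apo}, and the degree of the product has order $M^2$. This leads to root discriminants $O(n^{1/2})$.

The same exponent arises from complex multiplication. Cassou-Nogu\`es and Taylor \cite{CT} and Schertz \cite{Scz} used division values of elliptic functions to construct relative power integral bases for ray class fields of imaginary quadratic fields. Cougnard \cite{Cou} treated the ray class fields of $\Q(i)$ of odd conductor by means of the curve $y^2=x^3-x$. The minimal polynomials of such generators have root discriminant $n^{1/2+o(1)}$. We know of no construction in the literature, over any fixed number field, with an exponent below $\frac12$.

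In Section \ref{sdiv}, we attach a monic polynomial over $\Z[i]$ to each odd proper ideal of $\Z[i]$, and we compute all the discriminants and resultants of these polynomials. In Section \ref{sprod}, we multiply them together, as Simon did with cyclotomic polynomials, and obtain our main result.

\begin{theorem}
\label{main}
Let $k$ be a number field such that $\delta^2\equiv -1\pmod{4\Ok}$ for some $\delta\in\Ok$. Then there is a constant $C$, depending only on $k$, such that
\begin{equation*}
r_k(n)\leq Cn^{1/4}
\end{equation*}
for all $n\geq 1$.
\end{theorem}

Taking $\delta=\sqrt m$ gives infinitely many real and infinitely many imaginary quadratic fields.

\begin{corollary}
Let $m\equiv 3\pmod 4$ be a squarefree integer. Then there are monic separable polynomials over $\Z[\sqrt m]$ of every degree $n$ with root discriminant $O(n^{1/4})$. In particular, this holds over the Gaussian integers.
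\end{corollary}

The exponent has a simple explanation. The polynomial attached to an ideal $(\alpha)$ has root discriminant at most $|\alpha|$, and its degree is typically of order $|\alpha|^2$. The number of ideals with $|\alpha|\leq B$ has order $B^2$, so the total degree available has order $B^4$. Multiplying the polynomials costs only a constant factor in the root discriminant, since two torsion points meet modulo a prime $\fp$ of good reduction only if their difference is killed by a power of $\fp$. The hypothesis on $k$ is needed at the prime $2$, where the curve has bad reduction.

Theorem \ref{main} falls short of a solution of Problem \ref{prob}. We prove no lower bound for $r_k(n)$, and it remains open whether $r_k(n)$ tends to infinity. Our polynomials are reducible, and the field $\Q$ does not satisfy the hypothesis. At the end of Section \ref{sprod} we will show that products of our polynomials cannot give an exponent below $\frac14$, and explain what goes wrong over $\Q$.

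\section{Division Polynomials over the Gaussian Integers}
\label{sdiv}

Let $E$ be the elliptic curve $y^2=x^3-x$, with origin $O$, and let $T=(0,0)$. The ring $\Z[i]$ acts on $E$ through $i\cdot(x,y)=(-x,iy)$, and $\alpha\in\Z[i]$ multiplies the differential $dx/y$ by $\alpha$. We have $E(\mathbb{C})\cong\mathbb{C}/\Z[i]$ as a $\Z[i]$-module, so $E[\fa]\cong\Z[i]/\fa$ for every nonzero ideal $\fa$.

We call an ideal of $\Z[i]$ {\it odd} if it is prime to $2$, and we call a torsion point odd if its annihilator is odd. For an odd ideal $\fa$, let $N\fa$ be its norm, let $\varphi(\fa)=|(\Z[i]/\fa)^*|$, and let $\Sigma_\fa$ be the set of the $\varphi(\fa)$ points with annihilator exactly $\fa$. Let $\mu_4=\{\pm1,\pm i\}$. If $\zeta\in\mu_4$ and $\zeta\neq1$, then $1-\zeta$ divides $2$, and so multiplication by $1-\zeta$ permutes $\Sigma_\fa$. In particular, $\mu_4$ acts freely on $\Sigma_\fa$ when $\fa\neq(1)$.

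We will work with the functions
\begin{equation*}
u=\frac{1}{x^2},\qquad s=\frac{u-1-2i}{4}.
\end{equation*}
The fibers of $u$ are the $\mu_4$-orbits on $E$. Its only zero is $O$ and its only pole is $T$. For an odd ideal $\fa\neq(1)$, define
\begin{equation*}
F_\fa(X)=\prod_{P\in\Sigma_\fa/\mu_4}\bigl(X-s(P)\bigr),\qquad d(\fa)=\deg F_\fa=\frac{\varphi(\fa)}{4}.
\end{equation*}
These polynomials are separable and pairwise coprime. They have coefficients in $\Q(i)$, because $\Sigma_\fa$ is stable under $\Gal(\Qbar/\Q(i))$. For example,
\begin{equation*}
F_{(1+2i)}=X,\qquad F_{(1-2i)}=X+i,\qquad F_{(3)}=X^2+(2+i)X+i.
\end{equation*}

The next theorem shows that they behave like cyclotomic polynomials. For a single $F_\fa$, results of this kind belong to the theory of \cite{CT, Cou, Scz}, while the formula for resultants is the analogue of the one in \cite{Apo}. We give a direct proof of the whole statement.

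\begin{theorem}
\label{formulas}
Let $\fa$ and $\fb$ be distinct odd proper ideals of $\Z[i]$ with $N\fa\geq N\fb$.
\begin{enumerate}
\item The polynomial $F_\fa$ lies in $\Z[i][X]$.
\item If $\fa=\fp^r\fb$ for a prime ideal $\fp$ and some $r\geq1$, then $\Res(F_\fa,F_\fb)$ generates $\fp^{d(\fb)}$. Otherwise it is a unit.
\item The discriminant of $F_\fa$ is divisible only by primes dividing $\fa$. If $\fp^j$ exactly divides $\fa$, with $j\geq1$, then the exponent of $\fp$ in $\disc F_\fa$ is
\begin{equation*}
d(\fa)\left(j-\frac{1}{N\fp-1}\right)-\frac34\,\varepsilon,
\end{equation*}
where $\varepsilon=1$ if $\fa=\fp^j$ and $\varepsilon=0$ otherwise.
\end{enumerate}
\end{theorem}

We need three classical identities from the theory of the lemniscate.

\begin{lemma}
Let $\ell(z)=-4z/(1-z)^2$. For all $P\in E$ we have
\begin{equation}
\label{id1}
u((1+i)P)=\ell(u(P)).
\end{equation}
If $P$ and $Q$ are nonzero odd torsion points with $Q\notin\mu_4P$, then
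\begin{equation}
\label{id2}
\bigl(u(P)-u(Q)\bigr)^4=\bigl(1-u(P)u(Q)\bigr)^4\prod_{\zeta\in\mu_4}u(P-\zeta Q).
\end{equation}
If $\alpha\in\Z[i]$ is prime to $2$, then
\begin{equation}
\label{id3}
\prod_{R\in E[\alpha]\setminus\{O\}}u(R)=\alpha^4.
\end{equation}
\end{lemma}

\begin{proof}
The line through $P=(x,y)$ and $iP=(-x,iy)$ has slope $(1-i)y/(2x)$. Hence $x((1+i)P)=-i(x^2-1)/(2x)$, which gives \eqref{id1}.

Let $x_1=x(P)$ and $x_2=x(Q)$. The addition law on $E$ gives
\begin{equation*}
x(P+Q)\,x(P-Q)=\left(\frac{x_1x_2+1}{x_1-x_2}\right)^2.
\end{equation*}
Multiplying this by the same formula with $iQ$ in place of $Q$, we find
\begin{equation*}
\prod_{\zeta\in\mu_4}x(P-\zeta Q)=\left(\frac{1-x_1^2x_2^2}{x_1^2-x_2^2}\right)^2=\left(\frac{1-u(P)u(Q)}{u(P)-u(Q)}\right)^2.
\end{equation*}
Each $P-\zeta Q$ is a nonzero odd torsion point, so the left side is finite and nonzero. This proves \eqref{id2}.

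For \eqref{id3}, note that $\alpha T=T$ and $x(P+T)=-1/x(P)$. We claim that, as functions of $P$,
\begin{equation}
\label{mult}
\frac{x(\alpha P)}{x(P)}=\alpha^{-2}\prod_{R\in E[\alpha]\setminus\{O\}}\frac{x(P)-x(R+T)}{x(P)-x(R)}.
\end{equation}
Indeed, both sides have divisor $2\sum_{R\in E[\alpha]\setminus\{O\}}\bigl((R+T)-(R)\bigr)$, and both take the value $\alpha^{-2}$ at $O$. Translation by $T$ replaces the left side by its reciprocal, so its value at $T$ is $\alpha^2$. The value of the right side at $T$ is $\alpha^{-2}\prod_R(-u(R))$. The number of factors is even, and \eqref{id3} follows.
\end{proof}

Since multiplication by $1+i$ permutes each $\Sigma_\fa$, identity \eqref{id1} shows that $u(P)$ is a periodic point of $\ell$ for every odd torsion point $P$. We first use this at the prime $2$. The argument is in the spirit of the dynamical units of Morton and Silverman \cite{MS}.

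\begin{lemma}
\label{two}
Let $v$ be a valuation of $\Qbar$ above $2$, and let $P$ and $Q$ be nonzero odd torsion points. Then $v(s(P))\geq0$. If $Q\notin\mu_4P$, then $v(s(P)-s(Q))=0$.
\end{lemma}

\begin{proof}
Substituting $u=1+2i+4s$ in \eqref{id1}, we obtain $s((1+i)P)=g(s(P))$, where
\begin{equation}
\label{gdef}
g(z)=\frac{(1+2i)z^2-(1-i)z}{(1-2iz)^2}.
\end{equation}
The two binary forms defining $g$ reduce to $(X^2,Y^2)$ at $v$. So the fixed points of the iterate $g^r$ are the roots of a $v$-integral binary form with reduction $X^{2^r}Y-XY^{2^r}$. This reduction has no repeated factor, and hence distinct fixed points of $g^r$ have distinct reductions in $\mathbb{P}^1$. As $r$ is arbitrary, distinct periodic points of $g$ have distinct reductions.

The fixed point $s(O)=-(1+2i)/4$ reduces to $\infty$. The periodic points $s(P)$ and $s(Q)$ are different from $s(O)$, so they are $v$-integral. If $Q\notin\mu_4P$, then they are different from each other, and their difference is a $v$-unit.
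\end{proof}

\begin{lemma}
\label{odd}
Let $\fp$ be an odd prime of $\Z[i]$, and let $v$ be a valuation of $\Qbar$ above $\fp$ with $v(\fp)=1$. For a nonzero odd torsion point $P$, put $\lambda(P)=\frac14v(u(P))$.
\begin{enumerate}
\item We have $\lambda(P)\geq0$, and $\lambda(P)=0$ unless $P$ is killed by a power of $\fp$.
\item We have $\sum_{R\in\Sigma_{\fp^j}}\lambda(R)=1$ for every $j\geq1$.
\item If $P$ and $Q$ are nonzero odd torsion points with $Q\notin\mu_4P$, then
\begin{equation*}
v(s(P)-s(Q))=\sum_{\zeta\in\mu_4}\lambda(P-\zeta Q).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
If $v(z)<0$, then $v(\ell(z))=-v(z)>0$. If $v(z)>0$, then $v(\ell(z))=v(z)$. So a periodic point of $\ell$ cannot have negative valuation, and $\lambda(P)\geq0$.

By \eqref{id3}, the sum of $\lambda$ over $E[\fa]\setminus\{O\}$ equals $v(\fa)$ for every odd ideal $\fa$. Taking $\fa=\fp^j$ and $\fa=\fp^{j-1}$ gives (2). If $v(\fa)=j$, then the sum over $E[\fp^j]\setminus\{O\}$ is already $j$, so the remaining terms, being nonnegative, vanish. This completes the proof of (1).

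We next show that $u(P)\not\equiv\pm1$ at $v$. If $u(P)\equiv1$, then $\ell(u(P))$ has negative valuation, contrary to (1) for the point $(1+i)P$. If $u(P)\equiv-1$, then $u((1+i)P)\equiv1$, which we have just excluded.

Now suppose that $v(1-u(P)u(Q))>0$. By \eqref{id2} and (1), we get $u(P)\equiv u(Q)$, and hence $u(P)^2\equiv1$, a contradiction. Thus $1-u(P)u(Q)$ is a $v$-unit. Taking valuations in \eqref{id2} gives (3), since $v(4)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formulas}]
By Lemma \ref{two} and Lemma \ref{odd}(1), the roots of $F_\fa$ are algebraic integers. This proves (1). Lemma \ref{two} also shows that all the discriminants and resultants are prime to $2$.

Fix an odd prime $\fp$, let $q=N\fp$, and let $v$ and $\lambda$ be as in Lemma \ref{odd}. For odd proper ideals $\fa$ and $\fb$, possibly equal, put
\begin{equation*}
I(\fa,\fb)=\sum_{\substack{P\in\Sigma_\fa,\ Q\in\Sigma_\fb\\ P\neq Q}}\lambda(P-Q).
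\end{equation*}
Every odd torsion point is uniquely the sum of a point killed by a power of $\fp$ and a point with annihilator prime to $\fp$. By Lemma \ref{odd}(1), a pair $(P,Q)$ contributes to $I(\fa,\fb)$ only if $P$ and $Q$ have the same prime-to-$\fp$ component.

Suppose first that $\fa\neq\fb$ and $N\fa\geq N\fb$. Lemma \ref{odd}(3) gives
\begin{equation*}
v(\Res(F_\fa,F_\fb))=\tfrac14I(\fa,\fb).
\end{equation*}
This vanishes unless $\fa=\fp^r\fb$ with $r\geq1$. In that case, let $j=v(\fa)$. For a given $Q\in\Sigma_\fb$, the points of $\Sigma_\fa$ with the same prime-to-$\fp$ component as $Q$ form the set $Q+\Sigma_{\fp^j}$. By Lemma \ref{odd}(2), each $Q$ therefore contributes $1$. So $I(\fa,\fb)=\varphi(\fb)=4d(\fb)$, and (2) follows.

For the discriminant, we must omit the pairs $(P,\zeta P)$ with $\zeta\neq1$. For each such $\zeta$, the point $(1-\zeta)P$ runs over $\Sigma_\fa$ as $P$ does. Hence
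\begin{equation}
\label{discv}
v(\disc F_\fa)=\frac14I(\fa,\fa)-\frac34\sum_{P\in\Sigma_\fa}\lambda(P).
\end{equation}
Both terms vanish if $\fp\nmid\fa$. Otherwise, write $\fa=\fp^j\fc$ with $j\geq1$ and $\fp\nmid\fc$. Then the last sum in \eqref{discv} is $\varepsilon$, and $I(\fa,\fa)=\varphi(\fc)I(\fp^j,\fp^j)$. To compute $I(\fp^j,\fp^j)$, we let $Q$ run over all of $E[\fp^j]\setminus\{P\}$ and then remove the terms with $Q\in E[\fp^{j-1}]$. By Lemma \ref{odd}(2), the first step gives $j$ for each $P$, and the second removes $1$ for each $Q$. Thus
\begin{equation*}
I(\fp^j,\fp^j)=j\varphi(\fp^j)-q^{j-1}=\varphi(\fp^j)\left(j-\frac1{q-1}\right).
\end{equation*}
Substituting in \eqref{discv} gives (3).
\end{proof}

\section{Products of Division Polynomials and the Exponent $1/4$}
\label{sprod}

For a finite set $\cA$ of odd proper ideals, let $F_\cA=\prod_{\fa\in\cA}F_\fa$. This is a monic separable polynomial over $\Z[i]$, and
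\begin{equation}
\label{product}
\disc F_\cA=\prod_{\fa\in\cA}\disc F_\fa\prod_{\substack{\{\fa,\fb\}\subset\cA\\ \fa\neq\fb}}\Res(F_\fa,F_\fb)^2.
\end{equation}
Let $\cA(M)$ be the set of odd ideals $\fa$ with $1<N\fa\leq M$, and let $n(M)=\deg F_{\cA(M)}$.

\begin{theorem}
\label{full}
There is a constant $\kappa>0$ such that, for $M\geq1$,
\begin{equation}
\label{degree}
n(M)=\kappa M^2+O(M^{3/2})
\end{equation}
and
\begin{equation}
\label{discbound}
\log|\disc F_{\cA(M)}|\leq\tfrac12n(M)\log M+O(M^2).
\end{equation}
\end{theorem}

\begin{proof}
All sums and products below are over odd ideals. Counting Gaussian integers in a disc, we see that the number of odd ideals of norm at most $Y$ is $\frac\pi8Y+O(Y^{1/2})$ for $Y\geq1$. By partial summation, the sum of their norms is $\frac{\pi}{16}Y^2+O(Y^{3/2})$. Since $\varphi(\fa)=\sum_{\fd\fb=\fa}\mu(\fd)N\fb$, where $\mu$ is the M\"obius function, we obtain
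\begin{equation*}
\sum_{N\fa\leq M}\varphi(\fa)=\frac{\pi M^2}{16}\sum_{N\fd\leq M}\frac{\mu(\fd)}{(N\fd)^2}+O\Bigl(M^{3/2}\sum_{\fd}(N\fd)^{-3/2}\Bigr).
\end{equation*}
Extending the first sum on the right to all $\fd$ changes the total by $O(M)$. This gives \eqref{degree}, with $\kappa=\frac{\pi}{64}\prod_{\fp}(1-(N\fp)^{-2})$.

We now estimate the two products in \eqref{product}. A generator of an ideal $\fa$ has absolute value $(N\fa)^{1/2}$. By Theorem \ref{formulas}(3), the discriminant of $F_\fa$ divides $\fa^{d(\fa)}$, so
\begin{equation*}
\sum_{\fa\in\cA(M)}\log|\disc F_\fa|\leq\tfrac12n(M)\log M.
\end{equation*}
By Theorem \ref{formulas}(2), the only pairs contributing to the second product have the form $\{\fp^r\fb,\fb\}$ with $\fb\in\cA(M/(N\fp)^r)$. The logarithm of the absolute value of that product is therefore
\begin{equation*}
\sum_{\fp}\sum_{r\geq1}n\!\left(\frac{M}{(N\fp)^r}\right)\log N\fp\ll M^2\sum_{\fp}\frac{\log N\fp}{(N\fp)^2-1}\ll M^2.
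\end{equation*}
Adding the two estimates gives \eqref{discbound}.
\end{proof}

Theorem \ref{full} already gives $\rd(F_{\cA(M)})\ll n(M)^{1/4}$. It remains to pass from $\Q(i)$ to $k$, and to reach every degree.

\begin{proof}[Proof of Theorem \ref{main}]
Regard $k$ as a subfield of $\Qbar$, and fix $\delta\in\Ok$ with $\delta^2\equiv-1\pmod{4\Ok}$. The number $\eta=(\delta-i)/2$ is a root of $X^2-\delta X+(\delta^2+1)/4$, and so it is an algebraic integer. Let $\cA$ be a finite set of odd proper ideals that is stable under complex conjugation, and put $G_\cA(X)=F_\cA(X+\eta)$. The roots of $G_\cA$ are the algebraic integers
\begin{equation*}
\theta(P)=s(P)-\eta=\frac{u(P)-1-2\delta}{4},\qquad P\in\bigcup_{\fa\in\cA}\Sigma_\fa.
\end{equation*}
The function $u$ is defined over $\Q$, and $\sigma(\Sigma_\fa)=\Sigma_{\sigma(\fa)}$ for every $\sigma\in\Gal(\Qbar/\Q)$. So the set of roots is stable under $\Gal(\Qbar/k)$, and $G_\cA\in\Ok[X]$. Moreover, $\disc G_\cA=\disc F_\cA$. The conjugates of a Gaussian integer have equal absolute values, and hence
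\begin{equation}
\label{norm}
|N_{k/\Q}(\disc G_\cA)|^{1/[k:\Q]}=|\disc F_\cA|.
\end{equation}

We next choose $\cA$ so that the degree is nearly $n$. Group the odd proper ideals into blocks $\{\fa,\overline{\fa}\}$, list the blocks in order of nondecreasing norm, and let $e_j$ be the total degree of the $j$th block. If the ideals in this block have norm $N$, then $e_j\leq N/2$, while $e_1+\cdots+e_{j-1}\geq n(N-1)$. By \eqref{degree}, there is therefore a positive integer $c$ such that
\begin{equation}
\label{greedy}
e_j\leq c+e_1+\cdots+e_{j-1},\qquad \forall j\geq1.
\end{equation}
We claim that every integer $m$ with $0\leq m\leq c+e_1+\cdots+e_j$ can be written as $r+\sum_{l\in J}e_l$, with $0\leq r\leq c$ and $J\subset\{1,\ldots,j\}$. This is clear for $j=0$. For $j\geq1$, either $m\leq c+e_1+\cdots+e_{j-1}$, or \eqref{greedy} shows that $0\leq m-e_j\leq c+e_1+\cdots+e_{j-1}$. In both cases the claim follows by induction.

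Given $n\geq1$, let $M$ be the least positive integer with $n(M)\geq n$. Since $n(M-1)<n\leq n(M)$, equation \eqref{degree} gives
\begin{equation*}
M\asymp n^{1/2},\qquad n(M)=n+O(n^{3/4}).
\end{equation*}
By the claim, there is a subset $\cA\subset\cA(M)$, stable under conjugation, with $\deg F_\cA=n-r$ and $0\leq r\leq c$. By \eqref{product}, $\disc F_\cA$ divides $\disc F_{\cA(M)}$ in $\Z[i]$. So \eqref{discbound} yields
\begin{equation}
\label{almost}
\log|\disc F_\cA|\leq\tfrac14n\log n+O(n).
\end{equation}

Finally, we supply the $r$ missing roots. Let $h$ be the absolute logarithmic height. The map $g$ in \eqref{gdef} has degree $2$, so $h(g(z))\geq2h(z)-O(1)$ for all algebraic $z$ \cite[Th.\ VIII.5.6]{Sil}. Applying this to a point of largest height in a cycle shows that the periodic points of $g$ have bounded height. Hence there is a constant $h_0$ such that $h(\theta(P))\leq h_0$ for all odd torsion points $P$. Fix distinct rational integers $a_1,\ldots,a_c>e^{h_0}$, and let
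\begin{equation*}
f(X)=G_\cA(X)\,(X-a_1)\cdots(X-a_r).
\end{equation*}
No $a_j$ is a root of $G_\cA$, so $f\in\Ok[X]$ is monic and separable of degree $n$. Its discriminant is
\begin{equation*}
\disc f=\disc G_\cA\prod_{j\leq r}G_\cA(a_j)^2\prod_{j<l\leq r}(a_j-a_l)^2.
\end{equation*}
For each $j$, summing over the roots $\theta$ of $G_\cA$, we have
\begin{equation*}
\frac{\log|N_{k/\Q}(G_\cA(a_j))|}{[k:\Q]}\leq h(G_\cA(a_j))\leq\sum_\theta h(a_j-\theta)\leq n(h_0+\log a_j+\log2).
\end{equation*}
There are at most $c$ such factors. Together with \eqref{norm} and \eqref{almost}, this gives $\log\rd(f)\leq\frac14\log n+O(1)$, as required.
\end{proof}

Scholz's examples suggest that one might do better by selecting ideals with many small prime factors. No choice of ideals lowers the exponent, however.

\begin{theorem}
For every $\epsilon>0$, we have $\rd(F_\cA)\geq(\deg F_\cA)^{1/4-\epsilon}$ for all finite sets $\cA$ of odd proper ideals with $\deg F_\cA$ sufficiently large.
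\end{theorem}

\begin{proof}
We may assume that $\epsilon<\frac14$. As $N\fa\to\infty$, we have $d(\fa)\to\infty$ and $\sum_{\fp\mid\fa}\frac{\log N\fp}{N\fp-1}=o(\log N\fa)$. So Theorem \ref{formulas}(3) gives
\begin{equation*}
\log|\disc F_\fa|=\left(\tfrac12+o(1)\right)d(\fa)\log N\fa.
\end{equation*}
Let $n=\deg F_\cA$. By \eqref{degree}, the ideals of norm at most $n^{1/2-\epsilon}$ contribute $o(n)$ to the degree. Every factor in \eqref{product} has absolute value at least $1$. Keeping only the discriminants attached to the remaining ideals, we find
\begin{equation*}
\log|\disc F_\cA|\geq\left(\tfrac12+o(1)\right)\left(\tfrac12-\epsilon\right)n\log n,
\end{equation*}
which exceeds $(\frac14-\epsilon)n\log n$ for large $n$.
\end{proof}

We end with the case $k=\Q$. If $\cA$ is stable under conjugation, then the numbers $u(P)$ are the roots of a monic polynomial over $\Z$, of degree $n$, say. The odd part of its discriminant has absolute value $|\disc F_\cA|$, but no affine change of variable over $\Q$ removes the power of $2$.

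To see this, let $v$ be a valuation above $2$ with $v(2)=1$. By Lemma \ref{two}, we have $u(P)\equiv1+2i\pmod4$, and the difference of two distinct values $u(P)$ has valuation exactly $2$. Since $v(i-b)\leq\frac12$ for every rational number $b$, it follows that $v(u(P)-b)\leq\frac32$ for every rational $b$. So if $a\in\Q^*$ and $a(u(P)-b)$ is integral, then $v(a)\geq-1$, and the discriminant of the resulting polynomial is divisible by $2^{n(n-1)}$. We do not know whether $r_\Q(n)=O(n^{1/4})$.

\end{document}
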